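\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arcoth}{arcoth}

\title[The truncated Hilbert transform]{A short proof of the lower bound for the\\ truncated Hilbert transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I,J\subset\R$ be finite open intervals, neither of which contains the other. Alaifari, Pierce and Steinerberger proved that all $f\in H^1(I)$ satisfy
$$\|Hf\|_{L^2(J)}\geq c_1\exp\left(-c_2\frac{\|f_x\|_{L^2(I)}}{\|f\|_{L^2(I)}}\right)\|f\|_{L^2(I)},$$
where $H$ is the Hilbert transform and $c_1,c_2>0$ depend only on the intervals. We prove this, with explicit constants, using a change of variables, Plancherel's theorem and one integration by parts. The method also gives their estimates in terms of total variation, and it disproves their conjecture that the inequality remains true with $\|f_x\|_{L^1(I)}$ in the exponent.
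\end{abstract}

\maketitle

\section{Introduction and Motivation}

\subsection{Hilbert transform.}
The operator
$$(Hf)(x)=\frac1\pi\,\mathrm{p.v.}\int_\R\frac{f(y)}{x-y}\,dy$$
preserves the norm of $L^2(\R)$. In tomography with limited data, one knows that $f$ is supported on an interval $I$ but can measure $Hf$ only on another interval $J$, and almost all of the norm of $Hf$ may lie outside of $J$. The stability of reconstruction then depends on the following question.

\begin{quote}
\textbf{Lower bound problem.} How small can $\|Hf\|_{L^2(J)}/\|f\|_{L^2(I)}$ be if the oscillation of $f$ is limited?
\end{quote}

Alaifari, Pierce \& Steinerberger \cite{aps} answered it with the inequality in the abstract. The purpose of this paper is to give an elementary proof of their theorem.

\subsection{Earlier proofs.}
The proof in \cite{aps} expands $f$ in the singular functions of the truncated operator $L^2(I)\to L^2(J)$. It relies on a commuting Sturm--Liouville operator found by Katsevich \cite{kat} and on the asymptotics of eigenvalues and singular values due to Katsevich \& Tovbis \cite{kt}. The quantitative estimates in terms of total variation require, in addition, WKB and Bessel approximations of the singular functions.

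R\"uland \cite{rul} replaced spectral theory by propagation of smallness for the harmonic extension, at the price of a non-optimal power in the exponent. Garc\'ia-Ferrero \& R\"uland \cite[Theorem 1.2 and the subsequent remarks]{gr} obtained the optimal power by a method which combines Talenti's stability estimate for the Hausdorff moment problem \cite{tal} with quantitative analytic continuation. Talenti's estimate, in turn, rests on Legendre expansions and a bound for the inverse of the Hilbert matrix. None of these tools is needed below.

\subsection{An explicit example.}
Let $J=(-1,1)$ and, for the moment, allow $f$ to live on the whole complement of $J$. The computation in \S\ref{sec:change} shows that
$$f(y)=\sgn(y)\,\frac{\cos(N\arcoth y)}{\sqrt{y^2-1}},\qquad |y|>1,$$
has the Hilbert transform
$$(Hf)(x)=-\frac{1}{\cosh(\pi N/2)}\cdot\frac{\cos(N\artanh x)}{\sqrt{1-x^2}},\qquad |x|<1.$$
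In hyperbolic coordinates, therefore, a wave of frequency $N$ is damped by exactly the factor $\cosh(\pi N/2)$. This suggests that one should not diagonalize the operator $L^2(I)\to L^2(J)$ at all. It is the restriction of the operator $L^2(\R\setminus J)\to L^2(J)$, which is a Fourier multiplier, and a lower bound can be read off from the multiplier.

\medskip
\textbf{Notation.} The intervals $I$ and $J$ are nonempty, finite and open. Functions may be complex-valued, and are extended by zero before $H$ or the Fourier transform is applied. The derivative $f_x$ and the total variation $|f|_{TV}$ are taken inside the open interval, so that jumps at its endpoints are not counted. We use the unitary Fourier transform $\hat g(\xi)=(2\pi)^{-1/2}\int_\R g(t)e^{-i\xi t}dt$. Results of \cite{aps} are numbered as in the arXiv version.

\section{Statement of results}

\subsection{Weakly differentiable functions.}
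The main result is \cite[Theorem 2.2]{aps}. The hypothesis $J\not\subset I$ covers both configurations treated there: disjoint intervals, which may share an endpoint, and overlapping intervals. No boundary condition is imposed on $f$.

\begin{thm}[Alaifari, Pierce \& Steinerberger]\label{thm:main}
Suppose that $J\not\subset I$. There are $c_1,c_2>0$, depending only on $I$ and $J$, such that every nonzero $f\in H^1(I)$ satisfies
$$\|Hf\|_{L^2(J)}\geq c_1\exp\left(-c_2\frac{\|f_x\|_{L^2(I)}}{\|f\|_{L^2(I)}}\right)\|f\|_{L^2(I)}.$$
\end{thm}

\subsection{Functions of bounded variation.}
The same argument gives the next statement, which contains \cite[Theorems 2.1 and 2.4]{aps}.

\begin{thm}\label{thm:bv}
Suppose that $J\not\subset I$. There are $c_1,c_2>0$, depending only on $I$ and $J$, such that every nonzero $f\in BV(I)$ satisfies
$$\|Hf\|_{L^2(J)}\geq c_1\exp\left(-c_2\frac{|f|_{TV}^2}{\|f\|^2_{L^2(I)}}\right)\|f\|_{L^2(I)}.$$
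\end{thm}

If the intervals overlap, the variation of $f$ well inside $J$ can be ignored. This is \cite[Theorem 2.6]{aps}, here without the assumptions that $f$ lies in $W^{1,1}(I)$ and has a zero.

\begin{thm}\label{thm:overlap}
Let $J=(a_1,a_3)$ and $I=(a_2,a_4)$, where $a_1<a_2<p<a_3<a_4$. There are $c_1,c_2>0$, depending only on $I$, $J$ and $p$, such that every nonzero $f\in L^2(I)$ with finite total variation $\kappa$ on $(p,a_4)$ satisfies
$$\|Hf\|_{L^2(J)}\geq c_1\exp\left(-c_2\frac{\kappa^2}{\|f\|^2_{L^2(I)}}\right)\|f\|_{L^2(I)}.$$
\end{thm}

\subsection{Sharpness.}
It was conjectured in \cite[(2.1)]{aps} that the square in the exponent of Theorem \ref{thm:bv} can be removed (see also the discussion in \cite{jpw}). In fact, a single sequence of functions shows that the powers in Theorems \ref{thm:main} and \ref{thm:bv} are both optimal.

\begin{thm}\label{thm:sharp}
Suppose that $I\not\subset J$. There are $c,C>0$ and, for all large $n$, real-valued functions $f_n\in C_c^\infty(I)$ with $\|f_n\|_{L^2(I)}=1$ such that
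$$\|(f_n)_x\|_{L^2(I)}\leq Cn,\qquad \|(f_n)_x\|_{L^1(I)}\leq C\sqrt n,\qquad \|Hf_n\|_{L^2(J)}\leq Ce^{-cn}.$$
\end{thm}

The conjectured inequality would give $c_1e^{-c_2C\sqrt n}\leq Ce^{-cn}$ for all large $n$, and is therefore false.

\subsection{A word on the proofs.}
Sections \ref{sec:change} and \ref{sec:main} contain the whole proof of Theorem \ref{thm:main}, apart from one textbook integral which is evaluated in the Appendix.

The identity in Lemma \ref{lem:identity} is classical in substance. The Hilbert transform commutes with the unitary action of M\"obius maps, and sending $J$ to a half-line produces the kernel $1/(x+y)$ of Stieltjes and Carleman, which is a convolution kernel in logarithmic variables \cite{hw}. Related diagonalizations were used by Koppelman \& Pincus \cite{kp} for the finite Hilbert transform, by Bertola, Katsevich \& Tovbis for complementary unions of intervals (see \cite{bkt} and the references there), and by Epstein \& Schotland \cite{es} for the inversion of the Laplace transform. The plan of locating half of the $L^2$-mass at low frequencies is taken from \cite{aps}. What is new, to our knowledge, is the observation that this identity can replace the singular value decomposition, along with the counterexample to which it leads.

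\section{A change of variables}\label{sec:change}

We first put the intervals in a standard position. If $J\not\subset I$, then $J$ contains an open interval at positive distance from $I$, and replacing $J$ by this interval can only decrease $\|Hf\|_{L^2(J)}$. An affine substitution commutes with $H$ up to sign and multiplies each of the norms and variations above by a constant. In proving Theorems \ref{thm:main} and \ref{thm:bv} we may thus assume that
\begin{equation}\label{position}
J=(-1,1),\qquad I=(a,b),\qquad 1<a<b.
\end{equation}
Let $K=(\alpha,\beta)\subset(0,\infty)$ be the finite interval which $\coth$ maps onto $I$. To $f\in L^2(I)$ we associate the function
\begin{equation}\label{gdef}
g(t)=\frac{f(\coth t)}{\sinh t},\qquad t\in K.
\end{equation}
Since $(\coth t)'=-1/\sinh^2t$, we have $\|g\|_{L^2(K)}=\|f\|_{L^2(I)}$.

\begin{lemma}\label{lem:identity}
For intervals as in \eqref{position} and every $f\in L^2(I)$,
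$$\|Hf\|_{L^2(J)}^2=\int_\R\frac{|\hat g(\xi)|^2}{\cosh^2(\pi\xi/2)}\,d\xi.$$
\end{lemma}

\begin{proof}
Write $x=\tanh s\in J$ and $y=\coth t\in I$. Then
$$y-x=\frac{\cosh(s-t)}{\cosh s\,\sinh t},$$
and substituting in the absolutely convergent integral that defines $Hf(x)$ gives
$$\frac{(Hf)(\tanh s)}{\cosh s}=-\frac1\pi\int_K\frac{g(t)}{\cosh(s-t)}\,dt,\qquad s\in\R.$$
Since $(\tanh s)'=1/\cosh^2s$, the $L^2(\R)$-norm of the left-hand side is $\|Hf\|_{L^2(J)}$. The right-hand side is a convolution, so the claim follows from Plancherel's theorem and the formula
\begin{equation}\label{sech}
\frac1\pi\int_\R\frac{e^{-i\xi t}}{\cosh t}\,dt=\frac1{\cosh(\pi\xi/2)}.\qedhere
\end{equation}
\end{proof}

Because $\cosh^2(\pi\xi/2)\leq e^{\pi R}$ for $|\xi|\leq R$, the lemma shows that, when $\|f\|_{L^2(I)}=1$,
\begin{equation}\label{half}
\int_{|\xi|>R}|\hat g(\xi)|^2d\xi\leq\frac12\qquad\mbox{implies}\qquad\|Hf\|^2_{L^2(J)}\geq\frac12e^{-\pi R}.
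\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}
Assume \eqref{position}, and let $f\in H^1(I)$ with $\|f\|_{L^2(I)}=1$. Differentiating \eqref{gdef} gives
\begin{equation}\label{gprime}
g'(t)=-\frac{(y^2-1)f_x(y)+yf(y)}{\sinh t},\qquad y=\coth t.
\end{equation}
As the substitution \eqref{gdef} preserves $L^2$-norms, it follows that
$$D:=\|g'\|_{L^2(K)}\leq b^2\|f_x\|_{L^2(I)}+b.$$
The function $|g|^2$ takes its mean value $1/|K|$ somewhere in $K$, and by Cauchy--Schwarz its derivative has $L^1(K)$-norm at most $2D$. Hence the boundary values of $g$ satisfy
$$|g(\alpha)|^2,\ |g(\beta)|^2\leq M:=\frac1{|K|}+2D.$$
Integration by parts over $K$ yields
$$i\xi\,\hat g(\xi)=\widehat{\chi_Kg'}(\xi)+\frac{g(\alpha)e^{-i\alpha\xi}-g(\beta)e^{-i\beta\xi}}{\sqrt{2\pi}},$$
and so $\xi^2|\hat g(\xi)|^2\leq2|\widehat{\chi_Kg'}(\xi)|^2+4M/\pi$. We choose $R=8M$, so that $R\geq16D$, and obtain from Plancherel's theorem
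$$\int_{|\xi|>R}|\hat g(\xi)|^2d\xi\leq\frac{2D^2}{R^2}+\frac{8M}{\pi R}\leq\frac1{128}+\frac1\pi<\frac12.$$
By \eqref{half}, $\|Hf\|_{L^2(J)}\geq e^{-4\pi M}/\sqrt2$. This proves the theorem, and for intervals as in \eqref{position} we may take
\[
c_1=\frac1{\sqrt2}\exp\left(-\frac{4\pi}{|K|}-8\pi b\right),\qquad c_2=8\pi b^2.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm:bv} and \ref{thm:overlap}}

We will use the elementary bound
\begin{equation}\label{sup}
\|f\|_{L^\infty(I)}\leq|I|^{-1/2}\|f\|_{L^2(I)}+|f|_{TV},
\end{equation}
which holds because $|f|$ cannot exceed its quadratic mean almost everywhere.

\subsection{Proof of Theorem \ref{thm:bv}}

\begin{proof}
Assume \eqref{position} and $\|f\|_{L^2(I)}=1$. Let $V>0$ be the variation of $g$ on the whole line, including the jumps at $\alpha$ and $\beta$. We have $g(t)=f(y)\sqrt{y^2-1}$ with $y=\coth t$. The substitution is monotone, and the weight $\sqrt{y^2-1}$ is monotone with values in $[0,b]$. Together with \eqref{sup}, this gives
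$$V\leq b\,|f|_{TV}+3b\,\|f\|_{L^\infty(I)}\leq4b\,|f|_{TV}+3b\,|I|^{-1/2}.$$
The distributional derivative of $g$ on $\R$ is a measure of norm $V$, so $|\xi\hat g(\xi)|\leq V/\sqrt{2\pi}$. With $R=V^2$ we get
$$\int_{|\xi|>R}|\hat g(\xi)|^2d\xi\leq\frac{V^2}{\pi R}=\frac1\pi<\frac12.$$
By \eqref{half}, $\|Hf\|^2_{L^2(J)}\geq\frac12e^{-\pi V^2}$, and it remains to note that $V^2\leq32b^2|f|_{TV}^2+18b^2/|I|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:overlap}}
We split $f$ into a part determined by the data and a part that is smooth inside $J$. Such splittings are familiar in tomography; compare \cite{dnck}.

\begin{proof}
Let $\|f\|_{L^2(I)}=1$ and $\varepsilon=\|Hf\|_{L^2(J)}$. We may assume that $\varepsilon\leq1/2$, since otherwise the claim holds with any $c_1\leq1/2$. As $H^2=-\mathrm{Id}$, we have $f=r+v$, where
$$r=-H(\chi_JHf),\qquad v=-H(\chi_{\R\setminus J}Hf),\qquad\|r\|_{L^2(\R)}=\varepsilon.$$
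The interval $[a_2,p]$ has positive distance from $\R\setminus J$, and $\|Hf\|_{L^2(\R)}=1$. Applying Cauchy--Schwarz to the integrals for $v$ and $v_x$ thus shows that $|v|+|v_x|\leq C$ on $[a_2,p]$. Here and below, constants depend only on $I$, $J$ and $p$.

Define $u=v$ on $(a_2,p]$ and $u=f$ on $(p,a_4)$. Then $\|u-f\|_{L^2(I)}\leq\varepsilon$, whence
$$\|u\|_{L^2(I)}\geq\frac12\qquad\mbox{and}\qquad\|Hu\|_{L^2(J)}\leq2\varepsilon.$$
Using \eqref{sup} on $(p,a_4)$ to control the jump at $p$, we find that $|u|_{TV}\leq C'+2\kappa$. Theorem \ref{thm:bv}, applied to $u$, now gives
$$2\varepsilon\geq\frac{c_1}2\exp\left(-4c_2(C'+2\kappa)^2\right),$$
which is the claim after a change of constants.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}

A wave of frequency $n$ spread over the whole interval has $|f|_{TV}/\|f\|_{L^2}$ of order $n$. For a wave packet of frequency $n$ and width $1/n$, this ratio is only of order $\sqrt n$. We use a Gaussian window to give such a packet compact support while keeping its low frequencies exponentially small.

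\begin{proof}
Since $I\not\subset J$, we may replace $I$ by a subinterval at positive distance from $J$. After an affine substitution, and without shrinking $J$, we may then assume \eqref{position}. Fix $t_0\in K$ and a function $\eta\in C_c^\infty(K-t_0)$ with $0\leq\eta\leq1$ and $\eta=1$ on $[-\delta,\delta]$ for some $\delta>0$. Fix also a nonzero real Schwartz function $\psi$ such that $\hat\psi=0$ on $[-2,2]$. We set
$$\gamma_n(t)=\psi(nt)e^{-nt^2},\qquad g_n=\eta\gamma_n,$$
and define $F_n\in C_c^\infty(I)$ by $F_n(\coth t)=g_n(t-t_0)\sinh t$. All constants below are independent of $n$.

\smallskip
\textbf{Step 1.} We estimate $F_n$ and its derivative. Write $g_n(t)=\psi(nt)w_n(t)$, where $w_n(t)=\eta(t)e^{-nt^2}$ satisfies $|w_n|\leq1$ and $|w_n'|\leq C\sqrt n$. By dominated convergence,
\begin{equation}\label{mass}
n\|F_n\|^2_{L^2(I)}=n\|g_n\|^2_{L^2(\R)}=\int_\R\psi(s)^2w_n(s/n)^2ds\longrightarrow\|\psi\|^2_{L^2(\R)}>0.
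\end{equation}
Since $\coth$ is a smooth diffeomorphism from $\overline K$ onto $\overline I$, the product rule gives
\begin{equation}\label{derivs}
\|(F_n)_x\|_{L^q(I)}\leq C\left(\|g_n'\|_{L^q(\R)}+\|g_n\|_{L^q(\R)}\right)\leq C'n^{1-1/q},\qquad q=1,2.
\end{equation}

\textbf{Step 2.} We estimate $HF_n$. Fourier inversion for $\psi$ and the formula for the Fourier transform of a Gaussian show that
$$\widehat{\gamma_n}(\xi)=\frac1{\sqrt{4\pi n}}\int_{|\zeta|\geq2}\hat\psi(\zeta)\,e^{-(\xi-n\zeta)^2/(4n)}d\zeta.$$
If $|\xi|\leq n$, then $|\xi-n\zeta|\geq n$ in this integral, so $|\widehat{\gamma_n}(\xi)|\leq Cn^{-1/2}e^{-n/4}$. Moreover, $\|g_n-\gamma_n\|_{L^2(\R)}\leq Ce^{-\delta^2n}$. Translation by $t_0$ does not change the modulus of the Fourier transform, so Lemma \ref{lem:identity} yields
\begin{align*}
\|HF_n\|_{L^2(J)}&\leq\|\widehat{g_n}\|_{L^2(-n,n)}+2e^{-\pi n/2}\|g_n\|_{L^2(\R)}\\
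&\leq C\left(e^{-n/4}+e^{-\delta^2n}+e^{-\pi n/2}\right).
\end{align*}
In view of \eqref{mass} and \eqref{derivs}, the functions $f_n=F_n/\|F_n\|_{L^2(I)}$ have the required properties, with any positive $c<\min\{1/4,\delta^2\}$.
\end{proof}

\section{A remark on generalizations}

Higher derivatives can be treated in the same way. Assume \eqref{position} and let $\Lambda f=(x^2-1)f_x+xf$. For $k\geq1$ and nonzero $f\in C_c^k(I)$, iterating \eqref{gprime} gives $\|\xi^k\hat g\|_{L^2(\R)}=\|\Lambda^kf\|_{L^2(I)}$. The integral in \eqref{half} is then at most $R^{-2k}\|\Lambda^kf\|^2_{L^2(I)}$, and therefore
$$\|Hf\|_{L^2(J)}\geq\frac1{\sqrt2}\exp\left(-\frac\pi2\left(\frac{\sqrt2\,\|\Lambda^kf\|_{L^2(I)}}{\|f\|_{L^2(I)}}\right)^{1/k}\right)\|f\|_{L^2(I)}.$$
This is an analogue of the refinements in \cite[Theorems 2.3 and 2.5]{aps}. Those are stated in terms of the commuting Sturm--Liouville operator, and we do not reprove them here.

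Our argument uses the exact form of the kernel $1/(x-y)$. For perturbed kernels and for higher dimensions, we refer to the more flexible methods of \cite{gr,rul}.

\section{Appendix}

\subsection{Proof of formula \eqref{sech}}
For real $\xi$, let $\Phi(z)=e^{-i\xi z}/\cosh z$. In the strip $0\leq\operatorname{Im}z\leq\pi$, this function tends to zero uniformly as $|\operatorname{Re}z|\to\infty$. Its only pole there is $i\pi/2$, with residue $-ie^{\pi\xi/2}$. Since $\Phi(t+i\pi)=-e^{\pi\xi}\Phi(t)$, the residue theorem gives
$$(1+e^{\pi\xi})\int_\R\Phi(t)\,dt=2\pi e^{\pi\xi/2},$$
which is \eqref{sech}. \qed

\end{document}
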